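\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Discrete components from a trace inequality]
{Discrete components in restrictions of unitary representations of
rank one groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $SO_0(n,1)$, $SU(n,1)$, $Sp(n,1)$ or $F_{4(-20)}$, and let $H$
be the stabilizer of a hyperplane, up to a compact factor. A theorem of
G.~Zhang gives a discrete component in the restriction to $H$ of certain
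spherical complementary series of $G$, and of the unitarizable quotients
of the spherical principal series at integral points. We deduce both
assertions, for the four families at once, from one $L^1$ trace
inequality. Its proof uses only the invariance of the inner product and
dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about the restriction of a unitary representation to a
noncompact subgroup is whether it has irreducible direct summands. For
the complementary series of rank one groups the question is analytic.
There is an evident intertwining operator, the restriction of functions
from a sphere to a subsphere, and the difficulty is to control it in the
unitary norms.

Speh and Venkataramana \cite{SV} did this for
$SO(n,1)\supset SO(n-1,1)$ in the noncompact picture. Zhang \cite{Z}
treated all rank one groups, as well as the unitarizable quotients at
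integral points. He finds the components of the spherical harmonics that
survive restriction, computes the norm of the restriction on each of
them, and estimates the resulting series, one family of groups at a
time. Other proofs for the complementary series, which also produce
further components, were given by Speh and Zhang \cite{SZ} through
holomorphic representations of larger groups, and by M\"ollers, \O rsted
and Zhang \cite{MOZ} through the Plancherel formula for $H$-type groups.
For the orthogonal groups see also \cite{KS,FO} and the full
decomposition in \cite{MO}.

The purpose of this paper is to give a short and uniform proof of Zhang's
theorem. Let $\F=\R,\C,\HH$ or $\OO$, and let $(G,H)$ be respectively
\begin{gather*}
(SO_0(n,1),SO_0(n-1,1)),\qquad (SU(n,1),SU(n-1,1)),\\
(Sp(n,1),Sp(n-1,1)),\qquad (F_{4(-20)},Spin(8,1)).
\end{gather*}
Here $n\ge3$ for $\R$, $n\ge2$ for $\C$ and $\HH$, and $n=2$ for $\OO$.
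Let $\rho$ and $\rho_H$ be the half sums of positive roots. The spherical
principal series $\pi_\nu$ of $G$ and $\pi_\nu^\flat$ of $H$ act on
functions on spheres $S\supset S^\flat$, and $R$ denotes restriction from
$S$ to $S^\flat$. The parametrization and the Hilbert spaces $\W_\nu$,
$\V_\nu$ are recalled in \S3.1.

\begin{theorem}[{\cite[Theorems 1.1, 3.6, 3.9, 4.4]{Z}}]\label{main}
\leavevmode
\begin{enumerate}
\item Let $(\W_\nu,\pi_\nu)$ be a complementary series representation of
$G$ with $\nu<\rho_H$. Then its restriction to $H$ contains the
complementary series $(\V_\nu,\pi_\nu^\flat)$ as a direct summand.
\item Let $\nu=-k$ if $\F=\R$, and $\nu=-2k$ if $\F=\C,\HH$, where
$k\ge0$ is an integer; for $\HH$ the value $k=-1$ is also allowed. Let
$\W_\nu$ and $\V_\nu$ be the unitary quotients of $\pi_\nu$ and
$\pi_\nu^\flat$. Then the restriction of $\W_\nu$ to $H$ contains
$\V_\nu$ as a direct summand.
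\end{enumerate}
In both cases $R$ induces a bounded $H$-intertwining operator from
$\W_\nu$ onto $\V_\nu$.
\end{theorem}

The proof rests on the inequality
\[
\|Rf\|_{L^1(S^\flat)}\le C\|f\|_s
\]
for the complementary series norm with parameter $s<\rho_H$. It makes $R$
closable, and Schur's lemma then makes $R$ bounded. The advantage of this
weak estimate is that its left side does not involve the parameter. The
norm of each quotient in (2) dominates a complementary series norm on the
$K$-types of the quotient, so (2) needs no further analysis. From the
theory of spherical principal series we take only the standard
description of the representations in the statement. We need no special
functions on the sphere, no Plancherel formula and no summation over
$K$-types.

Obtaining a subrepresentation from an $L^1$ trace theorem is an idea of
Neretin and Olshanski \cite{NO}; see also \cite[\S3]{N}. They work with
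Hilbert spaces of holomorphic functions whose reproducing kernel is
integrable on part of the boundary. Proposition \ref{trace} is an
analogue of their theorem, and the domination \eqref{dom} is theirs too.
The limit in \eqref{limit} is the classical one behind Harish-Chandra's
$c$-function and the Langlands classification \cite[Ch.~VII]{Kn}. For
hyperbolic groups, Boucher \cite{B} similarly detects boundary
subrepresentations from the decay of a matrix coefficient. Lemma
\ref{crit} is a standard form of Schur's lemma; cf.\ \cite{M}. What we
add is the direct derivation of the trace inequality from invariance, and
the reduction of both parts of the theorem to it.

\section{Preliminaries}

\subsection{Rank one groups}
We follow the notation of \cite{Z}; for the facts recalled here see
\cite{JW,J,T}. Put $d=\dim_\R\F$. Let $K$ be the standard maximal compact
subgroup of $G$, let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan
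decomposition, and let $L=K\cap H$. Identify $\mathfrak p$ with $\F^n$ so
that $\mathfrak p\cap\mathfrak h=\F^{n-1}$ is given by $x_n=0$. The
spheres
\[
S=\{x\in\F^n:|x|=1\},\qquad S^\flat=S\cap\F^{n-1}
\]
carry their invariant probability measures. The group $K$ acts
orthogonally on $\F^n$ and transitively on $S$. The group $L$ preserves
the splitting $\F^{n-1}\oplus\F$ and is transitive on $S^\flat$.

Let $H_0=e_1\in\mathfrak p\cap\mathfrak h$, normalized so that its
positive eigenvalues on $\mathfrak g$ are $1$ and $2$, with
multiplicities $d(n-1)$ and $d-1$. Put $a_t=\exp tH_0$, and let $MAN$ be
the corresponding parabolic subgroup. Then $S=K/M=G/MAN$, the $H$-orbit
of $e_1$ is $S^\flat$, and
\begin{equation}\label{flow}
a_tx\to e_1\quad(t\to+\infty)\qquad\text{for all }x\in S,\ x\ne-e_1.
\end{equation}
Roots and parameters for both groups are evaluated on the same element
$H_0$. Thus
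\[
\rho=\frac{d(n-1)}2+d-1,\qquad \rho_H=\frac{d(n-2)}2+d-1.
\]
We also put $\nu_0=\max(0,d-2)$. In all our cases $\nu_0<\rho_H$.

\subsection{Decomposition of $L^2(K/M)$}
The space $L^2(S)$ is the sum of irreducible $K$-modules $W^{i,j}$, where
$W^{i,j}$ consists of spherical harmonics of degree $i+j$. The integers
$i,j\ge0$ satisfy $j-i\in\{0,1\}$ for $\R$, are arbitrary for $\C$, and
satisfy $i\le j$ for $\HH$ and $\OO$. For $\C$ the pair $(i,j)$ is the
bidegree. For $\HH$ and $\OO$ the labels of \cite{Z} are $p=i+j$,
$q=j-i$. We write $f=\sum f_{i,j}$ for the expansion of a function. If
$f$ is smooth, every subseries converges in $C^\infty(S)$.

In the same way $L^2(S^\flat)=\bigoplus V^{i,j}$. When $n=2$, only the
labels with $ij=0$ (for $\C$) or $i=0$ (for $\HH$, $\OO$) occur. We put
$V^{i,j}=0$ for labels that do not occur.

For $\F=\R,\C,\HH$ the unit scalars act on both spheres by right
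multiplication. Among the harmonics of degree $i+j$, the spaces $W^{i,j}$
and $V^{i,j}$ are the isotypic components for this action of the type
labelled by $j-i$. This type is respectively the parity, the character
$z\mapsto z^{i-j}$, and the representation of $Sp(1)$ of dimension
$j-i+1$. Restriction commutes with the scalars and does not raise the
degree of a polynomial. Hence
\begin{equation}\label{degree}
R\,W^{i,j}\subset\sum_{m\ge0}V^{i-m,j-m}\qquad(\F=\R,\C,\HH).
\end{equation}

\section{Restriction of $(G,\pi_\nu)$ to $H$}

\subsection{Principal series and their unitary quotients}
For real $\nu$, let $\pi_\nu$ be the action of $G$ by left translation on
the smooth functions with $f(gma_tn)=e^{-\nu t}f(g)$ for $ma_tn\in MAN$.
We realize it on $C^\infty(S)$. Then $K$ acts by rotations, and
\begin{equation}\label{action}
\pi_\nu(a_{-t})f(x)=|\cosh t+x_1\sinh t|^{-\nu}f(a_tx).
\end{equation}
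Define $\pi_\nu^\flat$ on $C^\infty(S^\flat)$ in the same way. For
$F_{4(-20)}$ our $\pi_\nu^\flat$ is written $\pi_{\nu/2}^\flat$ in
\cite[\S4]{Z}. The map $R\colon C^\infty(S)\to C^\infty(S^\flat)$ is just
the restriction of functions from $G$ to $H$. It is surjective and
intertwines $\pi_\nu|_H$ with $\pi_\nu^\flat$.

For $\nu<\rho$ put
\begin{gather}
\lambda_\nu(i,j)=
\frac{\Gamma(i+1+\frac{\nu-d}2+\rho-\nu)}{\Gamma(i+1+\frac{\nu-d}2)}\,
\frac{\Gamma(j+\frac\nu2+\rho-\nu)}{\Gamma(j+\frac\nu2)},\label{lambda}\\
(f,g)_\nu=\sum_{i,j}\lambda_\nu(i,j)\,(f_{i,j},g_{i,j})_{L^2(S)},\notag
\end{gather}
where $1/\Gamma$ is zero at the poles of $\Gamma$. The arguments in the
numerators are positive. For $\R$, the duplication formula turns
\eqref{lambda} into a positive multiple of
$\Gamma(p+n-1-\nu)/\Gamma(p+\nu)$, with $p=i+j$. The following is the
known description of the representations in Theorem \ref{main}.

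\begin{theorem}[\cite{Ko,JW,J}]\label{known}
\leavevmode
\begin{enumerate}
\item For $\nu_0<\nu<\rho$ the form $(\,\cdot\,,\cdot\,)_\nu$ is positive
definite and $\pi_\nu$-invariant. The completion $\W_\nu$ of
$C^\infty(S)$ is irreducible. These are the spherical complementary
series.
\item For $\nu$ as in Theorem \ref{main}(2) the form is positive
semidefinite and $\pi_\nu$-invariant. The completion $\W_\nu$ of the
quotient by its null space is irreducible.
\end{enumerate}
\end{theorem}

The $\mathfrak g$-invariance in (2) also follows from that in (1), since
\eqref{lambda} is analytic in $\nu$. In both cases the form is continuous
on $C^\infty(S)$, so $\mathfrak g$-invariance on $K$-finite vectors gives
$G$-invariance on $C^\infty(S)$.

For these parameters, $\lambda_\nu(i,j)$ is nonzero exactly on the set
\begin{equation}\label{sigma}
\Sigma_\nu=\{(i,j):\ 2i+\nu>d-2,\quad 2j+\nu>0\}.
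\end{equation}
In case (1) this is the set of all labels. In case (2) it is given by
$i+j>k$ for $\R$, by $i,j>k$ for $\C$, and by $i>k+1$ for $\HH$. By
Stirling's formula,
\begin{equation}\label{stirling}
\lambda_\nu(i,j)\asymp\big((i+1)(j+1)\big)^{\rho-\nu},
\qquad(i,j)\in\Sigma_\nu,
\end{equation}
with constants independent of $(i,j)$.

Replacing $\rho$ by $\rho_H$ gives the constants $\lambda_\nu^\flat$, the
invariant form $(\,\cdot\,,\cdot\,)_\nu^\flat$ and the unitary
representation $\V_\nu$ of $H$. The conditions in \eqref{sigma} are the
same for $H$ as for $G$. The representation $\V_\nu$ is irreducible, with
two exceptions in case (2). For $\R$ and $n=3$ it is a sum of two
discrete series. For $\C,\HH$ and $n=2$ it is zero.

\begin{remark}
Our formulas correct two misprints in \cite[Theorem 3.8]{Z}, which
concern the constants for $\C$ at $\nu=0$ and the submodule for $\HH$ at
$\nu=2$. The latter submodule is $\sum_jW^{0,j}$; by \eqref{action}, the
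constant functions alone are not invariant.
\end{remark}

\subsection{A criterion for discrete components}

\begin{lemma}\label{crit}
Let $\W$ and $\V$ be unitary representations of $H$, with $\V$ a finite
sum of irreducibles. Let $T$ be an intertwining operator from a dense
invariant subspace of $\W$ to $\V$, with dense range. Suppose that the
functional $w\mapsto(Tw,v)$ is bounded for each $v$ in a dense subspace
of $\V$. Then $T$ extends to a bounded operator of $\W$ onto $\V$, and
$\V$ is unitarily equivalent to a direct summand of $\W$.
\end{lemma}

\begin{proof}
The adjoint $T^*$ is densely defined, so $T$ has a closure $\overline T$.
The positive self-adjoint operator $B=\overline TT^*$ commutes with $H$,
and it is injective because $T$ has dense range. Its spectral projections
lie in the commutant of $H$ on $\V$, which is finite dimensional by
Schur's lemma. So $B$ is bounded and invertible. It follows that $T^*$
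and $\overline T$ are bounded, that $\overline T$ is onto, and that
$T^*B^{-1/2}\colon\V\to\W$ is an intertwining isometry.
\end{proof}

\subsection{The trace inequality}
We start with two elementary remarks. If $q\in\F$, $|q|\le1$ and
$0\le r\le1$, then
\begin{equation}\label{dom}
|1-q|\le|1-rq|+(1-r)\le2|1-rq|.
\end{equation}
Next, for $0<s<\rho_H$ the integrals
\[
c=\int_S|1-x_1|^{-s}\,dx,\qquad c^\flat=\int_{S^\flat}|1-y_1|^{-s}\,dy
\]
are finite. Indeed, if $y\in S^\flat$ and $|1-y_1|<\varepsilon$, then the
$d-1$ real coordinates of $\operatorname{Im}y_1$ are less than
$\varepsilon$ in size. The $d(n-2)$ real coordinates of
$y_2,\dots,y_{n-1}$ are less than $\sqrt{2\varepsilon}$, since
$1-|y_1|^2<2\varepsilon$. Together these form a chart at $e_1$, so such
$y$ fill a set of measure $O(\varepsilon^{\rho_H})$. On $S$ the same
count gives $O(\varepsilon^\rho)$, and $\rho>\rho_H$.

\begin{proposition}\label{trace}
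Let $\nu_0<s<\rho_H$. There is a constant $C$ such that
\[
\int_{S^\flat}|f(y)|\,dy\le C\|f\|_s,\qquad f\in C^\infty(S).
\]
\end{proposition}

\begin{proof}
Rescale the inner product so that $(f,1)_s=\int_Sf$. For $t>0$ put
$r=\tanh t$ and
\[
\psi_t=(\cosh t)^s\,\pi_s(a_t)1,\qquad\text{that is,}\qquad
\psi_t(x)=|1-rx_1|^{-s}.
\]
By invariance and \eqref{action},
\[
(f,\psi_t)_s=(\cosh t)^s(\pi_s(a_{-t})f,1)_s
=\int_S|1+rx_1|^{-s}f(a_tx)\,dx.
\]
By \eqref{dom} the integrand is at most $2^s|1+x_1|^{-s}\|f\|_\infty$ in
modulus. So \eqref{flow} and dominated convergence give
\begin{equation}\label{limit}
|(f,\psi_t)_s|\le2^sc\,\|f\|_\infty,\qquad
\lim_{t\to\infty}(f,\psi_t)_s=c\,f(e_1).
\end{equation}

Let $u$ be continuous on $S^\flat$ with $|u|\le1$, and form the smooth
function
\[
\Psi_t=\int_Lu(le_1)\,\pi_s(l)\psi_t\,dl,
\]
where $dl$ is the Haar probability measure. Apply \eqref{limit} to
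$\pi_s(l^{-1})f$ and integrate over $L$. This gives
\begin{equation}\label{average}
|(f,\Psi_t)_s|\le2^sc\,\|f\|_\infty,\qquad
\lim_{t\to\infty}(f,\Psi_t)_s=c\int_{S^\flat}f\bar u.
\end{equation}
For $x=(x',x_n)\in S$, the $\F^{n-1}$-component of $l^{-1}x$ is $|x'|y$,
with $y$ uniformly distributed on $S^\flat$. By \eqref{dom} again,
\[
|\Psi_t(x)|\le\int_{S^\flat}\big|1-r|x'|y_1\big|^{-s}\,dy\le2^sc^\flat.
\]
Now take $f=\Psi_t$ in the first part of \eqref{average}. We obtain
$\|\Psi_t\|_s^2\le4^scc^\flat$ for all $t$. The second part and the
Cauchy--Schwarz inequality then yield
\[
c\,\Big|\int_{S^\flat}f\bar u\,\Big|\le2^s\sqrt{cc^\flat}\,\|f\|_s.
\]
Taking the supremum over $u$ proves the proposition.
\end{proof}

\subsection{Discrete components of complementary series}
In both parts of the theorem we apply Lemma \ref{crit} to $R$, with $v$
running over the $L$-finite functions on $S^\flat$. For such $v$ the
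function $u=\sum\lambda_\nu^\flat(i,j)v_{i,j}$ is a polynomial, so
\begin{equation}\label{pairing}
|(Rf,v)_\nu^\flat|=\Big|\int_{S^\flat}f\bar u\,\Big|
\le\|u\|_\infty\int_{S^\flat}|f|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Proposition \ref{trace} with $s=\nu$, the right side of
\eqref{pairing} is at most a constant times $\|f\|_\nu$. Since $R$ is
intertwining and has dense range, Lemma \ref{crit} applies.
\end{proof}

The range obtained is $0<\nu<\frac{n-2}2$ for $\R$, $0<\nu<n-1$ for $\C$,
$2<\nu<2n-1$ for $\HH$, and $6<\nu<7$ for $\OO$. For $\C$ this is the
range of \cite[Theorem 1.1]{Z}, which contains the one stated in
\cite[Theorem 3.6]{Z}.

\subsection{The quotients at integral points}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Write $f\in C^\infty(S)$ as $f'+f''$, where $f'$ is the sum of the
components with labels in $\Sigma_\nu$. If $(i,j)\notin\Sigma_\nu$, then
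$(i-m,j-m)\notin\Sigma_\nu$ for all $m\ge0$. So by \eqref{degree}, $Rf''$
lies in the null space of $(\,\cdot\,,\cdot\,)_\nu^\flat$. Thus $R$
descends to an intertwining operator between the quotients, with dense
range in $\V_\nu$.

Fix any $s$ with $\nu_0<s<\rho_H$. Then $\nu<s$, so \eqref{stirling}
shows that $\lambda_s/\lambda_\nu$ is bounded on $\Sigma_\nu$. By
\eqref{pairing} and Proposition \ref{trace},
\[
|(Rf,v)_\nu^\flat|=|(Rf',v)_\nu^\flat|
\le C_v\|f'\|_s\le C_v'\|f\|_\nu.
\]
Lemma \ref{crit} applies again.
\end{proof}

Since $R$ maps polynomials onto polynomials, it also maps the
$(\mathfrak g,K)$-module of $\W_\nu$ onto the $(\mathfrak h,L)$-module of
$\V_\nu$. This gives the infinitesimal form of the statement in \cite{Z}.

\subsection{The representations $\pi_0^\pm$ of $SU(n,1)$}
For $\F=\C$ and $\nu=0$ there are two more unitary subquotients
$\W_0^\pm$. As in \cite[\S3.6]{Z}, they need no estimate. The space
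$\W_0^+$ consists of holomorphic functions on the unit ball modulo
constants. The group acts by composition, and the invariant norm is
\cite{Zhu}
\[
\Big\|\sum_\alpha b_\alpha z^\alpha\Big\|^2
=\sum_\alpha|\alpha|\,\frac{\alpha!}{|\alpha|!}\,|b_\alpha|^2.
\]
The weights do not depend on $n$, and the action of $H$ on
$z_1,\dots,z_{n-1}$ does not involve $z_n$. So the functions independent
of $z_n$ form an $H$-invariant copy of the corresponding space $\V_0^+$,
and setting $z_n=0$ is the orthogonal projection onto it. Complex
conjugation gives the same for $\W_0^-$.

\end{document}
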